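# Black holes of Einstein-Bel-Robinson gravity at finite coupling

Claude

*Autonomous unpublished manuscript*

**Abstract.** The known black holes of nonzero mass in Einstein-Bel-Robinson gravity are truncated expansions. We study the full field equations for Λ < 0 and arbitrary coupling β > 0. We prove that an analytic hyperbolic black hole of positive mass exists for every horizon radius above the AdS radius. A planar black hole of positive mass and bounded curvature exists if and only if β|Λ|³ < 2197/165888, and it is then unique up to scaling. For all but countably many β its horizon is not smooth, and we find the exponent responsible in closed form. For the same β no large spherical black holes approach the planar one, in contrast with perturbation theory.

## 1 Introduction

Higher-curvature terms are expected in the low energy limit of quantum gravity, and black holes are the natural place to study them. Except in special families, such as Lovelock gravity [1] and Einsteinian cubic gravity [2], the static field equations are coupled and of high order. They are therefore usually solved as a series in the coupling. Since the coupling multiplies the highest derivatives, such a series need not converge [3], and it does not show that the theory has a corresponding solution.

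Einstein-Bel-Robinson (EBR) gravity [4] is a quartic theory of this kind, whose black holes were first considered in [5]. Sajadi, Mann, Sheikhahmadi and Khademi [6] showed that two metric functions are needed, and computed them to order β² for spherical, planar and hyperbolic horizons. They also found one exact black hole, which is hyperbolic, massless and of constant curvature. For Λ = 0, static [7] and slowly rotating [8] metrics have since been approximated by truncated continued fractions. The perturbative solution with Λ = 0 also appears in work on f(𝒢) gravity [9]. To our knowledge, no black hole of nonzero mass has been shown to solve the equations at any β ≠ 0.

Here we address this question for Λ < 0 and β > 0, the AdS branch selected in [6]. We prove the following.

- Hyperbolic black holes exist for every β and every horizon radius larger than that of the massless solution of [6]. They are analytic and have positive mass.
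- Planar black holes exist for every β. Their curvature is bounded precisely when β is below
$$\beta_c=\frac{2197}{165888\,|\Lambda|^{3}} .\tag{1.1}$$
Outside a countable set of couplings, their horizon expansion contains a non-integer power.
- Outside the same countable set, the large spherical black holes of perturbation theory have no exact counterpart that approaches the planar solution.

In Sec. 2 we reduce the field equations to a first-order system. In Sec. 3 we find the large-$r$ behaviour and treat the three topologies in turn. Sec. 4 gives the thermodynamics and Sec. 5 concludes. Two longer arguments are in the appendices.

## 2 4D Einstein-Bel-Robinson Gravity

### 2.1 Action

With Newton's constant set to one, the action is
$$\mathcal S=\frac1{16\pi}\int d^4x\sqrt{-g}\,\big[R-2\Lambda-\beta(\mathcal P^2-\mathcal G^2)\big],\tag{2.1}$$
where $\mathcal G$ is the Gauss-Bonnet invariant and $\mathcal P$ is the Pontryagin density. We consider the metrics
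$$-Nf\,dt^2+\frac{dr^2}{f}+r^2d\Sigma_k^2=-a^2dt^2+ds^2+r^2d\Sigma_k^2 ,\tag{2.2}$$
with $d\Sigma_k^2$ of constant curvature $k\in\{1,0,-1\}$. On these $\mathcal P=0$, so the first variation of $\mathcal P^2$ vanishes. A prime denotes $d/ds$ and a dot denotes $r\,d/dr$.

As usual in f(𝒢) gravity [9,10], we introduce an auxiliary scalar $\phi=2\beta G$ and write the Lagrangian as $R+\phi\,\mathcal G+2\lambda$, where
$$\lambda=-\Lambda-\tfrac12\beta G^2 .\tag{2.3}$$
The scalar equation sets $G=\mathcal G$.

For $G\ge0$, $\lambda$ decreases with $G$. There are therefore unique positive pairs $(G_\infty,\lambda_\infty)$ and $(G_*,\lambda_*)$ obeying (2.3) and
$$G_\infty=\tfrac83\lambda_\infty^2,\qquad G_*=4\lambda_*^2 ,\tag{2.4}$$
and $G_\infty<G_*$. The first pair is the AdS vacuum, whose radius $L$ is given by $\lambda_\infty=3/L^2$. The second will describe the planar horizon. When $\lambda>0$, the inequality $G>\frac83\lambda^2$ is equivalent to $G>G_\infty$, and $G<4\lambda^2$ is equivalent to $G<G_*$.

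### 2.2 Radial Equations

We restore a radial lapse $n$ and use $ar^2\mathcal G=8[a'(r'^2-k)]'$. The reduced Lagrangian is
$$2na(k+\lambda r^2)+\frac{2ar'^2+4a'rr'+8k\phi'a'}{n}-\frac{8\phi'a'r'^2}{n^3}.\tag{2.5}$$
By symmetry the metric field equations have three independent components, and these follow from varying $n$, $a$ and $r$.

Up to sign, the four sectional curvatures are
$$A=\frac{a''}{a},\qquad B=\frac{r''}{r},\qquad H=\frac{a'r'}{ar},\qquad W=\frac{f-k}{r^2}.$$
We also define
$$F=\frac f{r^2},\quad \kappa=W-F=-\frac k{r^2},\quad \Theta=\frac{4\phi'a'}a,\quad Y=1-\Theta,\quad \chi=1-\frac{4\phi'r'}r .$$
Varying $n,a,r,\phi$ and setting $n=1$ gives
$$\begin{aligned}
2\chi H+WY&=\lambda, &\qquad \chi B-2W\phi''&=\tfrac12(\lambda-W),\\
\chi A+YB-4H\phi''&=\lambda-H, &\qquad 8(WA+2HB)&=G .
\end{aligned}\tag{2.6}$$
The first equation is a constraint, which the other three preserve. Put
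$$Z=\chi H=H-F\Theta,\qquad \delta=Z-WY=H-W+\kappa\Theta,\qquad D=4Z-WY,\qquad e=B-H .$$
The constraint then reads
$$Z=\tfrac13(\lambda+\delta),\qquad WY=\tfrac13(\lambda-2\delta),\qquad D=\lambda+2\delta=6Z-\lambda .\tag{2.7}$$
The other three equations are linear in $B,\phi'',A$. Their solution is
$$DB=\tfrac18\chi G+\lambda(H-W),\quad\text{that is,}\quad De=\chi\big(\tfrac18G-6H^2\big)+\lambda(2H-W),\tag{2.8}$$
$$4\phi''=\Theta+\frac{2\chi e}W,\qquad \chi A=\lambda-2HY+\frac{(2Z-WY)e}{W}.\tag{2.9}$$
All these quantities are now rational functions of $(F,\kappa,G,\Theta)$. The field equations become
$$\dot F=2(B-F),\qquad \dot\kappa=-2\kappa,\qquad \dot G=\frac{\Theta}{8\beta H},\qquad \dot\Theta=\frac{2Ze}{FW}+\frac{\Theta A}H ,\tag{2.10}$$
together with the quadrature $\dot N/N=-2e/F$. We call a state *regular* if $F,W,H,Z,D>0$. At regular states (2.10) is analytic and equivalent to (2.6).

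We need two consequences of this system. First, $\dot H=A-H+He/F$ gives
$$\dot\delta=(W+\delta)\frac AH-H-2\delta+e\Big(\frac HF-2+\frac{2\kappa Z}{FW}\Big).$$
Inserting (2.9), we obtain
$$\dot\delta=\delta\Big[-3+\frac{3e}W+\frac{\Theta(2H-W+e)}Z\Big]+3\kappa b,\qquad b\equiv\Theta+\frac{Ze}{FW}.\tag{2.11}$$

Second, at $\Theta=0$ we have $H=(\lambda-W)/2$ and $\lambda-3W=2\delta$. Thus (2.8) gives
$$De=E+O(\Theta),\qquad E\equiv\tfrac18G-\tfrac13\lambda^2-\tfrac16(\lambda-3W)^2 .\tag{2.12}$$
If $\Theta=E=0$, then $\dot G=\dot\Theta=0$ and $\dot W=2\delta$, so $\dot E=4\delta^2$. At a regular state with $\Theta=0$ it follows that
$$\dot\Theta=\frac{2ZE}{DFW},\qquad\text{and}\qquad \ddot\Theta=\frac{8Z\delta^2}{DFW}\quad\text{if }E=0 .\tag{2.13}$$

We shall use two standard facts about differential equations [11,12].

**(BB)** Let $\mathcal F$ be analytic with $\mathcal F(0,v_0)=0$, and let no eigenvalue of $\partial_v\mathcal F(0,v_0)$ be a positive integer. Then $x\,dv/dx=\mathcal F(x,v)$ has exactly one analytic solution with $v(0)=v_0$, and it depends analytically on parameters (Briot-Bouquet).

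**(PL)** Let the constant matrix $\mathsf M$ have distinct real nonzero eigenvalues, with slowest decay rate $c_0$. A solution of $dv/dt=(\mathsf M+o(1))v+O(e^{-ct})$ that tends to zero as $t\to\infty$ is $O(e^{-c't})$ whenever $c'\le c$ and $c'<c_0$. If there is no forcing and the $o(1)$ term is integrable, every nonzero solution is asymptotic to a nonzero multiple of an eigenmode (Perron, Levinson).

## 3 Radially Symmetric Solutions

### 3.1 Large-$r$ Behaviour

We call a solution *asymptotically AdS* if $(G-G_\infty,\Theta,\delta)\to0$ as $r\to\infty$. This vector vanishes identically on the constant curvature solution for each $k$. Its linearized equations at $\kappa=0$ are
$$\dot G=\frac{L^2}{8\beta}\Theta,\qquad \dot\Theta=-3\Theta+\frac{L^6+384\beta}{12L^2}(G-G_\infty),\qquad\dot\delta=-3\delta .$$
The exponents are $-3$, $-\Delta$ and $\Delta-3$, where
$$\Delta(\Delta-3)=4+\frac{L^6}{96\beta},\qquad \Delta>4 .\tag{3.1}$$
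This agrees with the scalar mass found in [6].

By (PL) the three deviations are $O(r^{-3+\epsilon})$. By (2.12), $\delta$ sources $(G,\Theta)$ only quadratically. Applying (PL) to this pair shows that $G-G_\infty$, $\Theta$ and $e$ are $O(r^{-4})$. Equation (2.11) then gives $\delta=3m/r^3+O(r^{-6})$ for a constant $m$. After rescaling $t$ we obtain
$$f=\frac{r^2}{L^2}+k-\frac{2m}r+O(r^{-2}),\qquad N=1+O(r^{-4}).\tag{3.2}$$

### 3.2 Hyperbolic Black Holes

**Result 1.** *Let $k=-1$. For every $\beta>0$ and every $r_+>L$ there is an asymptotically AdS solution with $m>0$ and a nondegenerate horizon at $r_+$. The functions $f$ and $N$ are analytic on $[r_+,\infty)$, with $N>0$ and $df/dr>0$. The invariant $\mathcal G$ decreases strictly outwards.*

We shoot from the horizon and use Ważewski's connectedness argument [13].

**Horizon data.** At the horizon $F=0$, $\chi=1$ and $W=1/r_+^2<\lambda_\infty/3$. Regularity of (2.10) requires $e=0$, which is
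$$6H^2-2\lambda H+\lambda W=\tfrac18G .\tag{3.3}$$
Our parameter is the horizon value $G_h$ of $G$.

At this $W$, the function $E$ is negative at $G_\infty$. It increases with $G$ while $\lambda\geq3W$, and it is positive when $\lambda=3W$. It therefore has one zero $G_1$ in this range. There $G_1<4\lambda^2$, so $G_1<G_*$.

For $G_h\in[G_\infty,G_1]$ we have $G/8\ge\lambda^2/3>\lambda W$. Hence (3.3) has exactly one root $H>\lambda/3$, and for this root $\delta=3H-\lambda>0$. The constraint gives $\Theta=(2H+W-\lambda)/W$. The left side of (3.3) increases for $H>\lambda/3$ and equals $G/8-E$ at $H=(\lambda-W)/2$. So $\Theta$ has the sign of $E$: it is negative for $G_h<G_1$ and zero at $G_h=G_1$.

At the horizon (2.8) gives $\partial e/\partial\Theta=-W$. With $F$ as independent variable, the equations for $(r,G,\Theta)$ take the form (BB), with eigenvalues $0,0,-1$. Each $G_h$ thus defines a solution that is analytic at $r_+$ and depends continuously on $G_h$. Since $e/F$ is analytic, so is $N$.

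**Bounds.** We follow the solution as long as
$$\Theta\le0,\qquad G_\infty\le G\le G_*,\qquad\delta\ge0 .\tag{3.4}$$
The upper bound on $G$ is automatic, because $G$ decreases. In this region $\lambda_*\le\lambda\le\lambda_\infty$. Using $\kappa\ge0$, (2.7) and (2.8), we find
$$F\le W\le H\le Z\le\frac\lambda2,\qquad 1\le Y\le\frac{\lambda}{3W},\qquad \lambda\le D\le2\lambda,\qquad B\ge\frac{G_\infty}{16\lambda_\infty}.\tag{3.5}$$
Since $\dot f=2r^2B$, the function $f$ increases. Since $\dot F=2(B-F)$, the function $F$ has a positive lower bound away from the horizon. So, away from the horizon, the solution stays in a compact set of regular states while (3.4) holds.

Next we show that $\delta$ cannot reach zero. At a state in (3.4) with $\delta=0$ we have $Z=WY=\lambda/3$, $D=\lambda$ and $G\ge24Z^2$. Then (2.8) gives
$$e=\frac G{24H}-W\ge\frac{Z^2}H-W\ge Z-W=-W\Theta\ge0 .$$
Hence $b=\Theta+Ye/F\ge\Theta+e/W\ge0$ at such a state. Lowering $\delta$ to zero at fixed $(F,W,G)$ raises $Y$, so it preserves (3.4). By the mean value theorem, away from the horizon there is a constant $C$ with
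$$b\ge-C\delta .\tag{3.6}$$
Now (2.11) bounds $\dot\delta/\delta$ from below, so $\delta$ stays positive.

**Shooting.** For $G_h\in(G_\infty,G_1)$ the solution starts with $\Theta<0$ and $G>G_\infty$. We call $G_h$ type I if $\Theta$ reaches zero first, and type II if $G$ reaches $G_\infty$ first.

Suppose $\Theta$ reaches zero from below. By (2.13), $E\ge0$ there. If $E=0$, then $\Theta$ has a strict local minimum there, which is impossible. So $E>0$, which gives both $\dot\Theta>0$ and $G>G_\infty$. Thus the two events cannot coincide, and each is transversal. The two types form disjoint open sets.

Neither set is empty. For $G_h=G_\infty$, $G$ falls below $G_\infty$ immediately, so nearby data are of type II. For $G_h=G_1$, the horizon limits of (2.10) and (2.12) are $W\dot\Theta=\dot e$ and $D\dot e=4\delta^2-DW\dot\Theta$. They give $\dot\Theta=2\delta^2/(DW)>0$, so nearby data are of type I.

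An interval is connected, so some $G_h$ is of neither type. Its solution exists for all $r\geq r_+$, with $\Theta<0$, $G>G_\infty$ and $\delta>0$.

**Infinity.** The limit set of this solution as $r\to\infty$ is a compact invariant set of regular states. Since $G$ is monotone, it is constant on this set, so $\Theta\equiv0$ there. Then (2.13) forces $E=\delta=0$, and therefore $G=G_\infty$. The solution is asymptotically AdS. Finally, (2.11) and (3.6) give $\dot\delta\ge-(3+O(r^{-2}))\delta$. Hence $3m=\lim r^3\delta>0$, which proves Result 1.

These solutions have the expected Einstein limit. Fix $r_+>\sqrt{-3/\Lambda}$ and let $\beta\to0$. On bounded intervals of $r$, (3.5), (2.8) and $W\geq r^{-2}$ bound $B$ uniformly, so $F$ and $W$ are uniformly Lipschitz. Also $\int|\dot\phi|\,dr/r\le2\beta G_*\to0$. The second equation in (2.6) reads
$$\dot W+3W-\lambda=(8FB+2W\dot F)\dot\phi+4FW\ddot\phi ,$$
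and its right side tends to zero as a distribution. So $f$ converges locally uniformly to the Schwarzschild-AdS function with the same $r_+$.

### 3.3 Planar Black Holes

By a *black brane* we mean an asymptotically AdS solution with $k=0$ and $m>0$, with $f,N>0$ for $r>r_+>0$, and with a nondegenerate horizon at $r_+$. At the horizon, placed at $s=0$, we require only
$$a\to0,\qquad a'\to2\pi T>0,\qquad r'\to0,\qquad \mathcal G\ \text{bounded}.$$
Define $\nu>0$ by
$$\nu(\nu+1)=\frac12+\frac1{64\beta\lambda_*^3},\qquad \lambda_*+8\beta\lambda_*^4=-\Lambda .\tag{3.7}$$
With $x=\beta\lambda_*^3$ we have $\beta|\Lambda|^3=x(1+8x)^3$, and $\nu>1$ means $x<1/96$. So $\nu>1$ is equivalent to $\beta<\beta_c$.

**Result 2.** *A black brane exists for every $\beta>0$. On every black brane, $\mathcal G$ decreases strictly from $G_*$ to $G_\infty$, and $df/dr=\lambda_*r_+$ at the horizon. Moreover:*

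*(i) The curvature is bounded if and only if $\beta<\beta_c$.*

*(ii) For $\beta\le\beta_c$ the brane is unique up to rescaling $r$.*

*(iii) There is a countable set $\mathcal E\subset(0,\beta_c]$ such that for $\beta\notin\mathcal E$ the exponent $\nu$ is not an integer, and every brane obeys*
$$\mathcal G=G_{\rm an}(F)+cF^\nu\,(1+o(1))\quad\text{as }F\to0,\tag{3.8}$$
*with $G_{\rm an}$ analytic and $c\ne0$.*

**Scaling charge.** For $k=0$, (2.5) is invariant under $a\to\sigma^{-2}a$, $r\to\sigma r$. As in [14], this gives a conserved charge, which we evaluate at infinity:
$$r^2\chi\Big(a'-\frac{ar'}r\Big)=3m,\qquad\text{that is,}\qquad j\equiv\frac{\chi\delta}{\sqrt F}=\frac{3m}{ar^2}.\tag{3.9}$$
Here $W=F$ and $\delta=H-F$. On a brane, $\chi$ and $\delta$ never vanish, so both are positive. Then $H$, $Z$ and $D=3Z+\delta$ are positive, and every exterior state is regular. Also $j$ decreases outwards.

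Put $y=H\sqrt F$, $Q=H(H+2F)$ and $d\tau=dr/(8HFr)$. Then $3jy=\delta(\delta+\lambda)$. From (2.10), (3.9) and $(ar^2y)'=ar^2G/8$ we find
$$\begin{aligned}
G_\tau&=\frac{3F+2\delta-\lambda}{3\beta}, &\qquad F_\tau&=16HF(B-F),\\
y_\tau&=(G-8Q)\,y, &\qquad [\delta(\delta+\lambda)]_\tau&=(G-16Q)\,\delta(\delta+\lambda).
\end{aligned}\tag{3.10}$$
As a system for $(F,\delta,G)$, this is analytic wherever $H,D>0$, including at $F=0$.

**Monotonicity and horizon values.** Consider any brane. At a critical point of $G$ we have $\chi=1$, and so
$$\lambda=3\delta^2/j^2+2\delta,\qquad E=\tfrac18G-\tfrac13\lambda^2-\tfrac23\delta^2 .$$
Suppose $E\ge0$ at such a point. Then $G>G_\infty$ there, and by (2.13) $G$ increases just beyond it. Since $G\to G_\infty$, there is a next critical point, and it has $E\le0$. But at that point $G$ is larger while $\lambda$ and $j$ are smaller. Hence $\delta$ is smaller and $E$ is larger, a contradiction. Every critical point is therefore a strict maximum, so there is at most one. In particular $G$ has a limit at the horizon.

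Integrating $(a'r'^2)'=ar^2G/8$ from the horizon gives $r'=O(s)$ and $16H^2-G\to0$. By (3.9), $\chi$ has a finite limit. This limit is 1, since otherwise $|\phi'|\ge\text{const}/s$ and $G$ would be unbounded. The constraint reads $(3\chi-1)H+F=\lambda$, so $2H-\lambda\to0$. Thus every brane starts from the point
$$p:\qquad F=0,\qquad H=\delta=\tfrac12\lambda_*,\qquad G=G_* .\tag{3.11}$$
At $p$, (2.8) gives $B=H$, so $df/dr=\lambda_*r_+$.

At an interior maximum of $G$ we would have $E<0$ and $\delta<\lambda/2$, hence $G<G_*$. This is impossible, since $G$ would have increased to that maximum from $G_*$. So $\Theta<0$ throughout the exterior.

**Existence.** Take the solutions of Result 1 with $r_+\to\infty$. In each, choose a state with $F=1/(2L^2)$. By (3.5), a subsequence of these states converges to a regular state with $\kappa=0$. By continuous dependence, the planar solution through this state obeys (3.4) and (3.5) as long as $F>0$. It is asymptotically AdS by the argument of Sec. 3.2.

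In the inward direction, $(\ln y)_\tau$ is bounded and $y\le\lambda_\infty\sqrt F$. So $F$ cannot reach zero at finite $\tau$, and the solution exists for all $\tau$. Since $G$ is monotone and bounded, $3F+2\delta-\lambda\to0$ along some sequence $\tau\to-\infty$. The backward limit set therefore contains a point with $H>0$.

On the orbit through any such point $G$ is constant, so $3F+2\delta=\lambda$. Suppose $F>0$ on this orbit. Then (2.13) gives $G=G_\infty$ on it. By monotonicity our solution would have $G\equiv G_\infty$, and then $F\equiv1/L^2$, which is false. Hence $F=0$ and $\delta=\lambda/2$ on this orbit, and the last equation of (3.10) gives $G=4\lambda^2$.

So $p$ is the only limit point with $H>0$. The limit set is connected, and therefore the solution tends to $p$. Since $\dot F\to\lambda_*$, this happens at some $r_+>0$, at finite distance. The charge (3.9) is positive near $p$, so $m>0$, $a\to0$ and $a'\to3m/r_+^2$. The solution is a black brane.

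**Horizon expansion.** For later use we keep $\kappa$ arbitrary. Put $g=G-G_*$. The quantities $Z=\frac12(\lambda-W+W\Theta)$, $H=Z+F\Theta$, $e$ and $WA=G/8-2HB$ are analytic in the five variables $(F,W,g,F\Theta,W\Theta)$ near zero. The last two quantities vanish there. Expanding (2.8) gives
$$e=\Big(\frac1{16\lambda_*}+\frac{\beta G_*}2\Big)g+\frac W2-F\Theta-W\Theta+O_2 ,$$
where $O_2$ denotes terms at least quadratic in the five variables. The coefficient of $g$ equals $\beta G_*\nu(\nu+1)$. With $F$ as independent variable, (2.10) becomes
$$\begin{aligned}
\frac{dg}{dF}&=\frac{\Theta}{16\beta H(B-F)},\qquad\qquad \frac{d\kappa}{dF}=-\frac\kappa{B-F},\\
FW\frac{d\Theta}{dF}&=\beta G_*\nu(\nu+1)\,g+\frac W2-(F+W)\Theta+O_2 .
\end{aligned}\tag{3.12}$$
For $\kappa=0$ this is a system of the form (BB) for $v=(g,F\Theta)$:
$$F\frac{dg}{dF}=\frac{F\Theta}{\beta G_*}+O_2,\qquad F\frac{d(F\Theta)}{dF}=\beta G_*\nu(\nu+1)g-F\Theta+\frac F2+O_2 .\tag{3.13}$$
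Its eigenvalues are $\nu$ and $-\nu-1$.

The curvatures $B,H,W$ are always bounded. The remaining one, $A=(G/8-2HB)/F$, is bounded if $v=O(F)$. For the converse, write the third equation of (2.6) as
$$(ar'\Theta)'=ar\,(A+B+H-\lambda).$$
The quantity $ar'\Theta$ is $O(F\Theta)$, so it vanishes at the horizon. If $A$ is bounded, integration shows that $\Theta$ is bounded, and hence $v=O(F)$.

If $\nu>1$, then $v=O(F)$ by (PL). Suppose now that $\nu\le1$ and $v=O(F)$. By (3.13), the combination $w=(\nu+1)\beta G_*g+F\Theta$ obeys
$$\frac d{dF}\big(F^{-\nu}w\big)=F^{-\nu}\big(\tfrac12+O(F)\big).$$
For $\nu=1$ this contradicts $w=O(F)$. For $\nu<1$ it gives $w>0$ near the horizon, whereas $g$ and $\Theta$ are both negative. This proves (i).

For non-integer $\nu$, (BB) provides one analytic solution $v_{\rm an}$ of (3.13). Applying (PL) to $v-v_{\rm an}$ gives (3.8), where $c=0$ only if $v=v_{\rm an}$. By (i), $c\neq0$ when $\nu<1$. In appendix A we prove (ii), and we show that $c=0$ for at most countably many $\beta$. These couplings, together with those for which $\nu$ is an integer, form the set $\mathcal E$.

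As a check, (3.7) predicts
$$\frac1{r_+}\frac{df}{dr}\Big|_{r_+}=-\Lambda-8\beta\Lambda^4-256\beta^2\Lambda^7+\dots$$
The $k=0$ series of [6] gives the same three terms.

### 3.4 Spherical Black Holes

For $k=1$, the function $f$ must pass through 1 between the horizon and infinity. There $W=0$ and (2.10) is singular. If $\chi\ne0$ on this sphere, the field equations require $\mathcal G=16H^2$ on it. This condition has no analogue for $k=-1$, where the only free horizon datum was used to reach AdS. For large black holes it is a real obstruction.

**Result 3.** *Let $\beta\notin\mathcal E$, and fix a black brane. There are $\epsilon,R>0$ such that no spherical black hole, with $f,N$ smooth on $[r_+,\infty)$ and a nondegenerate horizon, has both of the following properties:*

- *its horizon radius satisfies $r_+>R$;*
- *its curvatures $\mathcal G,B,H,W$, as functions of $r/r_+$, stay within $\epsilon$ of those of the brane.*

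In Einstein gravity, and in the order β² solution of [6], these curvatures converge uniformly to the planar ones as $r_+\to\infty$. Result 3 shows that the full theory has no such family.

The mechanism is visible in (3.12). When $r_+\to\infty$ at fixed $f$, its homogeneous linear part becomes Legendre's equation,
$$\frac d{df}\Big[f(f-1)\frac{dg}{df}\Big]=\nu(\nu+1)\,g .\tag{3.14}$$
For non-integer $\nu$, no nonzero solution is regular at both $f=0$ and $f=1$. A large spherical black hole therefore cannot produce the term $cF^\nu$, which the AdS boundary condition demands. Appendix B gives the nonlinear proof.

## 4 Thermodynamics

Let $\omega$ be the area of $d\Sigma_k^2$, compactified if necessary. The term $\phi\,\mathcal G$ contributes to the Wald entropy through the intrinsic curvature of the horizon [15]. The temperature and entropy are thus
$$T=\frac{r_+H\sqrt N}{2\pi}\bigg|_{r_+},\qquad S=\frac\omega4\big[r_+^2+8k\beta\,\mathcal G(r_+)\big].\tag{4.1}$$
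For the hyperbolic solutions, $G_\infty<\mathcal G(r_+)<G_*$ gives bounds valid at every coupling:
$$\frac\omega4\big(r_+^2-32\beta\lambda_*^2\big)<S<\frac\omega4\Big(r_+^2-\frac{192\beta}{L^4}\Big).\tag{4.2}$$

For the brane with $\beta<\beta_c$ we have $S=\omega r_+^2/4$. Evaluating (3.9) at the horizon gives $3m=2\pi Tr_+^2$, and scaling gives $T\propto r_+$. With $M=\omega m/4\pi$ it follows that
$$M=\tfrac23TS,\qquad dM=T\,dS\tag{4.3}$$
exactly, at fixed $\Lambda$ and $\beta$. The free energy is $-TS/3$ and the heat capacity is $2S$.

## 5 Conclusion

We have constructed EBR black holes of positive mass without expanding in the coupling. The three horizon topologies, which look alike in perturbation theory, behave differently in the full theory. Hyperbolic horizons are analytic at every coupling. Planar horizons are generically of finite differentiability, and they become curvature singularities at $\beta_c$. Large spherical black holes close to the planar one generically do not exist.

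Non-integer horizon exponents are familiar for extremal black holes [16], but here they occur at nonzero temperature. Since $\nu\simeq(64\beta|\Lambda|^3)^{-1/2}$ diverges as $\beta\to0$, our results do not conflict with the use of the series of [6] as an effective field theory expansion.

We have not treated spherical black holes of moderate radius, negative masses, or $\Lambda\ge0$. Nor have we shown that the hyperbolic solutions are unique. Dynamical stability also remains open, and it deserves attention in view of the even-parity ghost found for $\Lambda=0$ in [9].

## A Uniqueness and Coupling Dependence of the Black Brane

Let $I$ be the interval of couplings with $\nu(\nu+1)>1$, or equivalently $2\beta G_*^2<\lambda_*$. It contains $(0,\beta_c]$ and some couplings with $\nu<1$. We take $\beta\in I$ throughout.

Introduce
$$u=-\ln j\in\mathbb R,\qquad z=\frac j{\sqrt{1+j^2}},\qquad\eta=y\sqrt{1+j^2}.$$
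Then $\delta$ and $F$ are determined by $(z,G,\eta)$ through
$$\delta(\delta+\lambda)=3\eta z,\qquad F(F+\delta)^2=\eta^2(1-z^2).\tag{A.1}$$
They are analytic for $\eta,\lambda>0$ and $z\in[0,1]$, endpoints included. Since $du=8Q\,d\tau$, the system (3.10) reduces to
$$\frac{dG}{du}=\Phi_1\equiv\frac{3F+2\delta-\lambda}{24\beta Q},\qquad\frac{d\eta}{du}=\Phi_2\equiv\eta\Big(\frac G{8Q}-1-z^2\Big).\tag{A.2}$$
A brane, up to scaling, is a solution $X=(G,\eta)$ joining $p$ to AdS. The limiting Jacobians $\mathsf M_-$ and $\mathsf M_+$ have eigenvalues $(2\nu,-2\nu-2)$ and $((\Delta-3)/3,-\Delta/3)$ respectively.

**Signs of the off-diagonal derivatives.** At fixed $u$ and $G$, $\delta$ increases with $\eta$. So does $F$, because $\sqrt F(1+F/\delta)=(\delta+\lambda)/(3j)$. Hence $Q$ increases too, and $\partial_\eta\Phi_1>0$ wherever $\Phi_1\le0$. The condition $\Phi_1\le0$ holds on every brane, and it persists when $\eta$ is lowered.

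At fixed $u$ and $\eta$, (A.1) gives $\partial_G\delta=\beta G\delta/(\lambda+2\delta)$ and $d\ln Q=2\delta\,d\delta/(H+2F)^2$. For $G_\infty\le G\le G_*$ we therefore have
$$G\,\partial_G\ln Q=\frac{2\beta G^2}{\lambda+2\delta}\,\frac{\delta^2}{(H+2F)^2}<1 ,$$
and so $\partial_G\Phi_2>0$. Both signs remain strict at the two endpoints.

**Uniqueness.** The difference $U$ of two branes obeys a linear equation $dU/du=\mathsf M(u)U$, with $\mathsf M\to\mathsf M_\pm$ as $u\to\pm\infty$. In forming $\mathsf M$, we vary $\eta$ at the value of $G$ belonging to the brane with larger $\eta$. The off-diagonal entries of $\mathsf M$ are then positive.

Suppose $U(0)\ne0$ has nonnegative components. They remain nonnegative for $u>0$. The left eigenvector $\ell$ of $\mathsf M_+$ for its positive eigenvalue has positive components. Hence $\ell\cdot U$ grows exponentially at large $u$. The same applies to $-U$. If instead the components of $U(0)$ have opposite signs, we reverse $u$ and the sign of one component. The same argument then gives growth as $u\to-\infty$.

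Since $U$ is bounded, it vanishes, which proves (ii). The argument also shows that the linearization of (A.2) about the brane has no nonzero bounded solution.

**Dependence on β.** The matrices $\mathsf M_\pm$ are hyperbolic and have equally many unstable directions. By Palmer's theorem [17], the linearized operator is then Fredholm of index zero from bounded $C^1$ functions to bounded continuous functions. It is injective, and hence invertible.

The analytic implicit function theorem now extends the brane to a holomorphic family $X(u;\beta)$ near each point of $I$. For real $\beta$ these solutions stay close to the two hyperbolic endpoints at large $|u|$, so they converge to them and are branes. By uniqueness, the local families agree on a connected complex neighbourhood of $I$. We remove the isolated points at which $\nu$ is an integer, and call the remaining connected set $\mathcal U$.

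In the variable $\zeta=1-z^2$ we have $d/du=2\zeta(1-\zeta)\,d/d\zeta$. So (A.2) has the form (BB) at $\zeta=0$, with eigenvalues $\nu$ and $-\nu-1$. For $\beta\in\mathcal U$ it has an analytic solution $X_{\rm an}(\zeta;\beta)$. Since $\zeta=F/(F+\chi^2\delta^2)$ and $\eta=H\sqrt{F+\chi^2\delta^2}$, a brane with $c=0$ coincides with $X_{\rm an}$.

Locally in $\mathcal U$, the two solutions coincide exactly at the zeros of the holomorphic function $X(\zeta_0;\beta)-X_{\rm an}(\zeta_0;\beta)$, where $\zeta_0>0$ is small and fixed. The coincidence set is therefore either discrete in $\mathcal U$ or all of $\mathcal U$. By (i) it omits the real couplings with $\nu<1$. Hence it is countable, which proves (iii).

## B Absence of Large Spherical Black Holes

Suppose Result 3 fails. Then there is a sequence of spherical black holes with $r_+\to\infty$ whose $(G,B,H,W)$ converge uniformly to those of the brane.

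Equations (2.7) and (2.8) give
$$\chi\,(6HB-G/8)=\lambda(B+H-W),\qquad F\Theta=(1-\chi)H,\qquad W\Theta=2\chi H+W-\lambda .$$
The factor $6HB-G/8$ equals $\lambda_*^2\neq0$ at $p$. So the five variables in (3.12) are uniformly small in a region $0\le F\le F_0$ next to the horizon, provided $F_0$ is small and $r_+$ is large.

**Polynomial approximation.** We solve (3.12) by power series in $(F,\kappa)$, using $W=F+\kappa$ and $d/dF=\partial_F-\kappa(B-F)^{-1}\partial_\kappa$. Let $g_d$ and $\Theta_{d-1}$ be the homogeneous parts of degrees $d$ and $d-1$. Up to terms already determined, the equations are
$$\Theta_{d-1}=\beta G_*\,\partial_Fg_d,\qquad \partial_F\big[F(F+\kappa)\,\partial_Fg_d\big]-\nu(\nu+1)g_d=0 .$$
The operator in the second equation is triangular on the monomials $F^l\kappa^{d-l}$. Its diagonal entries are $l(l+1)-\nu(\nu+1)\ne0$, so it is invertible.

For each $n$ we thus obtain polynomials $\hat g(F,\kappa)$ and $\hat\Theta(F,\kappa)$. They solve the $g$ equation up to $O(\rho^n)$ and the $\Theta$ equation up to $O(\rho^{n+1})$, where $\rho=F+|\kappa|=(f+1)/r^2$.

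Along each black hole put
$$\gamma=g-\hat g,\qquad \xi=\frac{\Theta-\hat\Theta}{\beta G_*r_+^2}.$$
We subtract the equations, apply the mean value theorem in $(g,F\Theta,W\Theta)$, and use $df/dF=r^2B/(B-F)$. This gives
$$\begin{aligned}
&\gamma_f=(1+\epsilon_1)\,\xi+O(r_+^{-2})\,\gamma+O(r_+^{-2}\rho^n),\\
&f(f-1)\,\xi_f+\big[(1+\epsilon_2)f+(1+\epsilon_3)(f-1)\big]\xi=\big[\nu(\nu+1)+\epsilon_4\big]\gamma+O(\rho^{n+1}).
\end{aligned}\tag{B.1}$$
The functions $\epsilon_i$ are as small as we wish for small $F_0$ and large $r_+$. On $0\le f\le2$ they tend to zero uniformly, because $r/r_+\to1$ there. All constants below are independent of $r_+$.

**The region $0\le f\le2$.** Let $\Gamma=\sup|\gamma|$ on this interval. Near each of $f_0=0$ and $f_0=1$, the second equation of (B.1) has the form
$$(f-f_0)\,\xi_f+\alpha(f)\,\xi=O(\Gamma+r_+^{-2n-2}),\qquad\alpha\ge\tfrac12 .$$
The black hole is smooth, so $\xi$ is bounded at $f_0$. Integrating away from $f_0$ gives $|\xi|\le C(\Gamma+r_+^{-2n-2})$ nearby. Gronwall's inequality extends this bound to all of $[0,2]$.

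Suppose $\Gamma r_+^{2n+2}\to\infty$ along a subsequence. Then $\gamma/\Gamma$ is uniformly Lipschitz. A further subsequence converges to a nonzero continuous function on $[0,2]$ that solves (3.14) away from $f=0,1$. Continuity at $f=1$ makes this function a multiple of the Legendre function $P_\nu(2f-1)$. For non-integer $\nu$ this diverges at $f=0$, a contradiction. Therefore
$$|\gamma|+|\xi|\le Cr_+^{-2n-2}\qquad(0\le f\le2).\tag{B.2}$$

**The region $f\ge2$, $F\le F_0$.** Here $\rho$, $F$ and $f/r_+^2$ are comparable. By (B.1), $V=|\gamma|+f|\xi|$ obeys
$$f\,V_f\le KV+C\,(f/r_+^2)^{n+1}$$
almost everywhere. The constant $K$ depends only on $\nu$, once $F_0$ is small enough for the given $n$. We choose $n+1>\max(K,\nu)$ and integrate from $f=2$ using (B.2). The result is $V\le C'F^{n+1}$.

Now let $r_+\to\infty$ at fixed $r/r_+$. Then $\kappa\to0$, and the brane must satisfy
$$\mathcal G=G_*+\hat g(F,0)+O(F^{n+1}).$$
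This contradicts (3.8), because $c\ne0$ and $\nu<n+1$ is not an integer. Result 3 follows.
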